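\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assu}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\pp}{\mathbf{P}}
\newcommand{\pabc}{\pp_{a,b,c}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Si}{\Sigma}
\newcommand{\tF}{\tilde{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\II}{I\!I}

\title{Irregular canonical double surfaces\\ without Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Suppose that the canonical map $\phi$ of a minimal surface $X$ of general type
has degree at least $2$ onto a surface $\Si$. Beauville \cite[thm.~3.1]{Be}
showed that, unless $p_g(\Si)=0$, the surface $\Si$ is \emph{canonical}: it is
the image of a birational canonical map. Castelnuovo's inequality then gives
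$K_X^2\ge 6p_g-14$. Equality holds for an infinite series of surfaces that
Beauville built from Kummer quartics (see section \ref{examples}). Mendes Lopes
and Pardini \cite{MP} characterized this series under the following hypotheses.

\begin{assu}\label{assu}
The smooth surface $X$ has $K_X$ ample, $K_X^2=6p_g-14$ and $q(X)>0$. Its
canonical map $\phi$ has degree $>1$ onto a canonical surface $\Si$. When
$p_g\in\{4,5,7\}$, it is also required that $\Si$ be isomorphic to a divisor in
a $\pp^2$-bundle over $\pp^1$ whose fibres are plane quartics and whose
singularities are at worst rational double points.
\end{assu}

For every value of $p_g$ one then has a fibration $p:\Si\to\pp^1$ in plane
quartics $F$ (proposition \ref{setup}). Following \cite{MP}, $X$ is of
\emph{type $I$} if $\tF=\phi^*F$ is connected for general $F$, and of
\emph{type $\II$} otherwise. Our aim is a simpler proof of the main theorem
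of~\cite{MP}:

\begin{thm}\label{one}
Let $X$ satisfy \ref{assu} and be of type $I$, with $q(X)\ge2$. Then $q(X)=2$,
the Albanese surface of $X$ carries an irreducible principal polarization,
$p_g=4n-3$ for an integer $n\ge2$, and $X$ is one of Beauville's surfaces with
parameter $n$.
\end{thm}

The companion result on type $\II$ takes little extra work, so we prove it as
well. The notation is explained in section \ref{notation}.

\begin{thm}\label{two}
Let $X$ satisfy \ref{assu} and be of type $\II$. Let $X\to B\to\pp^1$ be the
Stein factorization of $p\circ\phi$, and $g$ the genus of $B$. Then $\Si$ is a
divisor in some $\pabc$, with $0\le a\le b\le c\le g$ and $a+b+c=p_g-3$, and:
\begin{itemize}
\item[i)] $\Si\equiv 4T-(a+b+c-2)L$;
\item[ii)] exactly $2g+2$ fibres of $p$ are double;
\item[iii)] every singular point of $\Si$ is a node lying on a double fibre.
\end{itemize}
These fibres lie over the branch points of $B\to\pp^1$, and there are $8$ nodes
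on each of them. The invariants appear in the following table.
\[
\begin{array}{c|c|c|c}
p_g&q(X)&(a,b,c)&g\\ \hline
3g+3&g&(g,g,g)&1\le g\le26\\
3g+2&g+1&(g-1,g,g)&1\le g\le17\\
3g+1&g+2&(g-1,g-1,g)\text{ or }(g-2,g,g)&1\le g\le8
\end{array}
\]
Conversely, let $g\ge1$ and $0\le a\le b\le c\le g$, and let $\Si\subset\pabc$
satisfy i)--iii). Then $\Si$ has $16g+16$ nodes, and they are the branch locus
of a double cover $X\to\Si$ which is the canonical map of a surface of type
$\II$.
\end{thm}

We refer to the arXiv version of \cite{MP}, and have corrected three slips in
its statements. The congruence $p_g\equiv1$ holds modulo $4$, as the proof there
shows, and not modulo $3$. The second row of the table is the one in
\cite[prop.~5.3]{MP}. The converse needs $g\ge1$, since $g=0$ would give
$p_g=3$.

The only earlier proof of theorem \ref{one} that we know is the original one,
to which the survey \cite{MP2} also refers. It bounds $q(X)$ by Ramanujam's
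vanishing theorem, and excludes multiple fibres by listing their possible shapes
and applying that theorem again. It then identifies the Albanese variety with
the Prym variety of $\tF\to F$, and invokes the Abel--Prym embedding and
Welters' criterion; this link with Prym varieties is developed further in
\cite{CPT}. Finally it removes, case by case, the indeterminacy of a rational
map $\pabc\dashrightarrow\pp^3$.

From \cite{MP} we keep the plan of excluding multiple fibres and then mapping
$\Si$ to a Kummer surface, as well as the idea of counting the nodes on a line.
The tools just listed are replaced by three elementary remarks.
\begin{enumerate}
\item A conic is simply connected. Hence a single double fibre forces $\tF$ to
be disconnected.
\item The involution of $\tF$ preserves one handle and exchanges the other four
in pairs. This gives at once $q(X)=2$, the principal polarization $\Theta$, and
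the class $2\Theta$ of the image of $\tF$.
\item Riemann--Roch on a plane quartic shows that $|2\Theta|$ embeds
\emph{every} fibre $F$ linearly. This one argument treats smooth and singular
fibres together, and it also proves that $\Theta$ is irreducible.
\end{enumerate}
The homology basis used in 2 is classical (see \cite[ch.~12]{BL}), and the use
of duality in 3 is modelled on the ``automatic adjunction'' of
\cite[lemma~2.4]{CFHR}. No result of \cite{MP} is assumed. Like that paper, we
start from the classification of canonical surfaces with $K^2=3p_g-7$.

Section \ref{notation} lists the facts that we quote. Section \ref{thesetup}
constructs the fibration and describes its double fibres, and section
\ref{examples} recalls Beauville's surfaces. The two theorems are proved in
sections \ref{typeI} and \ref{typeII}.

\section{Notation and conventions}\label{notation}

We work over the complex numbers. Homology has integer coefficients, $e$ is the
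topological Euler characteristic, and $\equiv$ is linear equivalence.

Let $\pabc=\pp(\OO(a)\oplus\OO(b)\oplus\OO(c))\to\pp^1$, with $0\le a\le b\le c$,
have tautological class $T$ and fibre $L$. A \emph{Castelnuovo surface} is a
divisor $\Si\equiv4T-(a+b+c-2)L$ with at worst rational double points. By
adjunction, $K_\Si=T|_\Si$, $q(\Si)=0$, $p_g(\Si)=a+b+c+3$ and
$K_\Si^2=3p_g(\Si)-7$. A fibre of $\Si\to\pp^1$ is \emph{double} if it is twice a
conic. Since the fibres have degree $4$, every multiple fibre is double.

\begin{thm}[{Castelnuovo; see \cite{Ha} and \cite[\S1]{AK}}]\label{cast}
A minimal surface $S$ of general type with birational canonical map has
$K_S^2\ge3p_g-7$. If equality holds, then the canonical image is the canonical
model of $S$. If moreover $p_g=6$ or $p_g\ge8$, then it is the birational image
under $|T|$ of a Castelnuovo surface.
\end{thm}

Let $\Theta$ be a symmetric divisor defining a principal polarization on an
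abelian surface $A$. Then $|2\Theta|$ defines a morphism $\kappa:A\to\pp^3$ that
factors through $K=A/\pm1$. If $\Theta$ is irreducible, it embeds $K$ as a
quartic. Otherwise $A$ is a product of two elliptic curves, and $\kappa$ is the
product of two double covers of $\pp^1$, with image the smooth quadric
$\pp^1\times\pp^1$. See \cite[\S4.8 and ch.~10]{BL}.

A \emph{nodal cover} $X\to\Si$ is the quotient of a smooth surface by an
involution with isolated fixed points. The singular points of $\Si$ are exactly
the branch points, and they are nodes. Two nodal covers of $\Si$ are locally
isomorphic over $\Si$ in the classical topology, because the local fundamental
group of a node is $\Z/2$. If $X$ is projective and there are $\nu$ nodes, the
holomorphic Lefschetz formula reads
\begin{equation}\label{chi}
\chi(\OO_X)=2\chi(\OO_\Si)-\nu/4 .
\end{equation}

\section{The set-up}\label{thesetup}

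We begin with the reduction to Castelnuovo surfaces, which is essentially that
of \cite[prop.~2.3]{MP}.

\begin{prop}\label{setup}
Under assumption \ref{assu}, $\phi$ is a nodal cover and $\Si$ is isomorphic to
a Castelnuovo surface.
\end{prop}
\begin{proof}
Let $S$ be the minimal model of $\Si$. The ramification formula gives
$K_X^2\ge(\deg\phi)K_S^2$. By theorem \ref{cast}, $\deg\phi=2$, $K_S^2=3p_g-7$,
and $\Si$ is the canonical model of $S$. The moving part $M$ of $|K_X|$
satisfies
\[K_X^2\ge K_XM\ge M^2\ge2\deg\Si=K_X^2 .\]
As $K_X$ is ample, $|K_X|$ is therefore free and $\phi$ is finite. Since
$K_X\equiv\phi^*K_\Si$, there is no ramification divisor, so $\phi$ is a nodal
cover.

If $p_g\in\{4,5,7\}$, let $P$ be the given $\pp^2$-bundle. Then $T=K_P+\Si$ is
the tautological class for an identification $P=\pp(p_*K_\Si)$. The bundle
$p_*K_\Si$ is globally generated because $|K_\Si|$ embeds the fibres, so $\Si$
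is a Castelnuovo surface.

In the other cases, theorem \ref{cast} gives a Castelnuovo surface
$\Si'\subset\pabc$ and a birational morphism $\Si'\to\Si$. We must check that it
contracts no curve. Here $b>0$, since for $a=b=0$ and $c\ge3$ the system
$|4T-(c-2)L|$ has the fixed component $\pp(\OO\oplus\OO)$. So a contracted curve
can only be the section $\pp(\OO)$, when $a=0$, and its image is a node. But
then $\phi$ induces on a general fibre of $\Si'$ a double cover with exactly one
branch point, which is absurd.
\end{proof}

The next lemma contains all that we need about double fibres, for both types.

\begin{lem}\label{double}
Let $\Si$ be a Castelnuovo surface whose singularities are nodes. Let $2C$ be a
double fibre, lying over the centre of a small disc $\Delta$ with coordinate
$t$. Then:
\begin{itemize}
\item[i)] the conic $C$ is reduced and contains exactly $8$ nodes of $\Si$;
\item[ii)] the normalization of the cover $s^2=t$ is a nodal cover of
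$p^{-1}(\Delta)$;
\item[iii)] after shrinking $\Delta$, any nodal cover of $p^{-1}(\Delta)$ is
isomorphic to this one.
\end{itemize}
In particular, if $X$ is of type $I$, then $p$ and $p\circ\phi$ have no multiple
fibres.
\end{lem}
\begin{proof}
Write the equation of $\Si$ as $Q(x)^2=tR(x,t)$, with $Q$ and $R$ of degrees $2$
and $4$ in $x$. The singular points of $\Si$ on $C$ are given by $t=Q=R=0$. At
such a point the quadratic term $(dQ)^2-dt\,dR$ is nondegenerate, so $t,Q,R$ are
local coordinates on $\pabc$. Thus $C$ meets the quartic $R(x,0)=0$
transversally, and i) follows from B\'ezout's theorem.

Near a node, the normalized cover is $(s,w)\mapsto(t,Q,R)=(s^2,sw,w^2)$. Over
smooth points it is unramified, as the divisor of $t$ is even. This proves ii).

Given a second nodal cover, the germs of isomorphisms between the two form an
unramified double cover of $p^{-1}(\Delta)$. This is trivial near $C$, because
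$C$ is simply connected and is a deformation retract of a neighbourhood. This
proves iii).

Finally, the cover $s^2=t$ splits over the nearby fibres. So for type $I$ there
is no double fibre, hence no multiple fibre of $p$. The same holds for
$p\circ\phi$, since $\phi$ is unramified in codimension $1$.
\end{proof}

\section{The examples}\label{examples}

Here is Beauville's construction (\cite[2.9]{Ca}; example 4 of \cite[\S3]{MP}).
Take an abelian surface $A$ with an irreducible principal polarization $\Theta$,
its Kummer quartic $K\subset\pp^3$, and an integer $n\ge2$. Choose a smooth
divisor $G\subset\pp^3\times\pp^1$ of bidegree $(1,n)$ that is transversal both
to the smooth locus and to the singular locus of $K\times\pp^1$. The surface
\[Y=(\kappa\times1)^*G\subset A\times\pp^1\]
is \emph{Beauville's surface with parameter $n$}. It is a nodal cover of
$G\cap(K\times\pp^1)$. If $N$ is the class of $A\times\{t\}$, then
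$Y\equiv2\Theta+nN$, and adjunction gives
\begin{equation}\label{ksq}
K_Y^2=(2\Theta+(n-2)N)^2(2\Theta+nN)=24n-32 .
\end{equation}

\section{Surfaces of type $I$ with $q(X)\ge2$}\label{typeI}

In this section $X$ is as in theorem \ref{one}, $i$ is the involution of $\phi$,
and $\alpha:X\to A$ is the Albanese map. As $q(\Si)=0$, the involution acts as
$-1$ on holomorphic $1$-forms. After a translation we may therefore assume that
$\alpha\circ i=-\alpha$.

We first find the polarization, and then show that it embeds the fibres of $p$.

\begin{prop}\label{theta}
One has $q(X)=2$, and the cycle $\alpha_*\tF$ is homologous to $2\Theta$, where
$\Theta$ is a principal polarization on $A$.
\end{prop}
\begin{proof}
Let $F$ be general. Since there are no multiple fibres, $H_1(\tF)\to H_1(X)$ is
onto. We recall the standard argument. The cokernel is a quotient of $H_1(U)$,
where $U\subset\pp^1$ is the set of regular values of $p\circ\phi$, so it is
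generated by the small loops $\gamma$ around the critical values. A meridian of
a component of multiplicity $m$ of the corresponding fibre projects to $m\gamma$
and bounds a disc in $X$. The multiplicities in a fibre have no common factor,
so $\gamma$ vanishes in the cokernel. In particular $H_1(\tF)\to H_1(A)$ is onto.

The connected unramified double cover $\tF$ of the genus $3$ curve $F$ is
obtained by cutting two copies of $F$ along a nonseparating loop and regluing
crosswise. So $H_1(\tF)$ has a symplectic basis
\[a_0,b_0;\quad a_1,b_1;\quad a_2,b_2;\quad i_*a_1,i_*b_1;\quad i_*a_2,i_*b_2\]
in which $a_0$ and $b_0$ are $i$-invariant. Since $\alpha_*i_*=-\alpha_*$, the
map $\alpha_*$ kills $a_0$ and $b_0$, and $H_1(A)$ is generated by the four
classes $\lambda_k=\alpha_*a_k$, $\mu_k=\alpha_*b_k$, $k=1,2$. Hence $q(X)=2$,
and these classes are a basis.

In $H_2(A)=\bigwedge^2H_1(A)$, the class of $\alpha_*\tF$ is the sum of
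$\alpha_*a\wedge\alpha_*b$ over the five pairs $(a,b)$ of the symplectic basis.
This sum is $2\theta$, where $\theta=\lambda_1\wedge\mu_1+\lambda_2\wedge\mu_2$
has self-intersection $\pm2$. As $2\theta$ is effective, the integral class
$\theta$ is of type $(1,1)$ and nef. So $\theta^2=2$, and $\theta$ is a
principal polarization.
\end{proof}

Choose $\Theta$ symmetric, and let $\kappa:A\to\pp^3$ be given by $|2\Theta|$.
Then $\kappa\circ\alpha$ is $i$-invariant, so it equals $u\circ\phi$ for a
morphism $u:\Si\to\pp^3$. Put $H=u^*\OO(1)$. On every fibre,
$HF=\frac12\,(2\Theta)\cdot\alpha_*\tF=4$.

\begin{prop}\label{linear}
On every fibre $F\subset\pp^2$ of $p$, possibly reducible or nonreduced, $u$ is
the restriction of a linear embedding $\pp^2\to\pp^3$.
\end{prop}
\begin{proof}
First, $u(F)$ is not a line. Suppose that it is a line $\ell$. The symmetric
divisor $D=\alpha_*\tF$, which has $D^2=8$, is then supported on
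$\Gamma=\kappa^{-1}(\ell)$. If $\Theta$ is reducible, $\Gamma$ consists of fibres
of a projection, so $D^2=0$. If $\Theta$ is irreducible, $\pm1$ is transitive on
the components of $\Gamma$ and $2\Theta\cdot\Gamma=2$, so $D=4\Gamma$ and $16$
divides $D^2$. Both conclusions are false.

So the coordinates of $\pp^3$ span a space of dimension at least $3$ in
$H^0(H|_F)$, whereas $\chi(H|_F)=2$. By Serre duality there is a nonzero map
\[\sigma:H|_F\longrightarrow\omega_F=\OO_F(1).\]
If $\sigma$ is injective, it is an isomorphism, as the two sheaves have the same
Euler characteristic. The sections of $\OO_F(1)$ are the linear forms, so in
this case we are done.

Otherwise the image of $\sigma$ is $H|_Z$, for a nonempty subscheme
$Z\subsetneq F$. A subsheaf of $\OO_F(1)$ has no sections with finite support,
so $Z$ is a plane curve $\{z=0\}$ of degree at most $3$. Each section of $H|_Z$
is a linear form $l$ such that the equation of $F$ divides $zl$. Nonzero
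sections exist, because $H$ is globally generated. Hence $F=Z+\Lambda$ for a
line $\Lambda$, and $h^0(H|_Z)=1$. Being generated by one section, $H|_Z$ is
trivial. Therefore $H\Lambda=4$, and $\Lambda\not\subset Z$.

The nodes of $\Si$ on $\Lambda$ are singular points of $F$, so they lie in
$\Lambda\cap Z$ and there are at most three of them. By the Hurwitz formula, the
components of $\phi^{-1}(\Lambda)$ are rational. They are thus contracted by
$\alpha$, which contradicts $H\Lambda=4$.
\end{proof}

\begin{proof}[Proof of theorem \ref{one}]
By proposition \ref{linear}, $\kappa(A)$ contains a smooth plane quartic, so it
is not a quadric. Hence $\Theta$ is irreducible, and $\kappa(A)$ is the Kummer
quartic $K$.

The same proposition shows that $(u,p):\Si\to\pp^3\times\pp^1$ is an embedding,
and that $p_*H$ is a rank $3$ quotient bundle of $\OO_{\pp^1}^4$. So $\Si$ lies
in the $\pp^2$-bundle $G=\pp(p_*H)$, which is a smooth divisor of some bidegree
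$(1,n)$ in $\pp^3\times\pp^1$. The divisors $\Si\le G\cap(K\times\pp^1)$ of $G$
both cut a quartic curve on every fibre, so they are equal.

Let $Y=(\kappa\times1)^*G$, and let $\Si^0=\Si\setminus u^{-1}(\operatorname{Sing}K)$.
A smooth plane section of $K$ misses the nodes, and $u$ is injective on each
fibre, so $\Si\setminus\Si^0$ is finite. Over $\Si^0$ the double cover $Y\to\Si$
is unramified, so the finite equivariant map $(\alpha,p\circ\phi):X\to Y$ is an
isomorphism there. Thus $Y$ is a divisor with isolated singularities in a smooth
threefold. It is therefore normal, and $X\cong Y$.

The smoothness of $Y$ gives the transversality conditions of section
\ref{examples}. This is clear where $\kappa$ is unramified. Over a node of $K$
one has $d\kappa=0$, so the equation of $G$ must have nonzero derivative along
$\pp^1$. Finally, \eqref{ksq} gives $6p_g-14=24n-32$, that is, $p_g=4n-3$. A
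canonical surface has $p_g\ge4$, so $n\ge2$.
\end{proof}

\section{Surfaces of type $\II$}\label{typeII}

Both directions of theorem \ref{two} rest on one construction. Let
$\Si\subset\pabc$ satisfy conditions i)--iii) of that theorem for some $g\ge0$,
with double fibres $2C_1,\dots,2C_{2g+2}$. Let $B\to\pp^1$ be the double cover
$y^2=h(t)$, $\deg h=2g+2$, branched at the corresponding points, and let $X$ be
the normalization of $\Si\times_{\pp^1}B$. By lemma \ref{double}, $\Si$ has
$16g+16$ nodes and $\phi:X\to\Si$ is a nodal cover. Write $p_g=p_g(\Si)$.

\begin{lem}\label{inv}
One has $p_g(X)=p_g$ if and only if $c\le g$. In that case
\[q(X)=4g+3-p_g,\qquad 9p_g\ge28g+1 .\]
\end{lem}
\begin{proof}
The divisor of $y$ is $\phi^*(\sum C_j-(g+1)F)$, where $F$ is the fibre at
infinity. So the anti-invariant $2$-forms on $X$ are the forms $\phi^*\omega/y$
with $\omega\in H^0(K_\Si+(g+1)F-\sum C_j)$. A section of $K_\Si+(g+1)F$
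restricts to a linear form on each fibre. If it vanishes on the conic $C_j$, it
therefore vanishes on the whole fibre $2C_j$. Hence the space above is
isomorphic to
\[H^0(K_\Si-(g+1)F)=H^0\bigl(\OO(a-g-1)\oplus\OO(b-g-1)\oplus\OO(c-g-1)\bigr),\]
which is zero exactly when $c\le g$.

By \eqref{chi}, $\chi(\OO_X)=2p_g-4g-2$, and this gives $q(X)$. Since
$K_X^2=6p_g-14$, Noether's formula gives $e(X)=18p_g-48g-10$. The genus $3$
fibration $X\to B$ satisfies $e(X)\ge(-4)\,e(B)=8g-8$ by \cite[III.11]{BPV}, and
this is the stated inequality.
\end{proof}

In \cite{MP} the same inequality is obtained on the resolution of $\Si$, by
computing the Euler characteristics of the double fibres.

\begin{proof}[Proof of theorem \ref{two}]
Let $X$ be of type $\II$. Condition i) holds by proposition \ref{setup}. The map
$B\to\pp^1$ has degree $2$, and $X$ is the normalization of
$\Si\times_{\pp^1}B$. As $\phi$ is unramified in codimension $1$, the fibres
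over the $2g+2$ branch points are double. Away from them $\phi$ is unramified,
so there are no further nodes and, by lemma \ref{double}, no further double
fibres. Thus ii) and iii) hold, and lemma \ref{inv} gives $c\le g$. Also
$g\ge1$, because $p_g\ge4$. Write $p_g=3g+k$. Then $k\le3$ because $c\le g$, and
the lemma gives $q(X)=g+3-k$ and $g\le9k-1$. So $k\in\{1,2,3\}$, and the table
follows.

Conversely, given $\Si$ with $g\ge1$ and $c\le g$, construct $X$ as above. By
lemma \ref{inv}, $p_g(X)=p_g\ge4$, and clearly $q(X)\ge g>0$. The divisor
$K_X=\phi^*T$ is nef, with $K_X^2=6p_g-14>0$. A curve orthogonal to it would be
rational, hence contained in a fibre of $X\to B$, where $\phi^*T$ is ample. So
$K_X$ and $K_\Si$ are ample. Since $c\ge1$, the system $|T|$ is an embedding
outside the subbundle of $\pabc$ given by the trivial summands, so it is
birational on $\Si$. By theorem \ref{cast} it embeds $\Si$. Therefore $\phi$ is
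the canonical map of $X$, assumption \ref{assu} holds, and $X$ is of type $\II$
by construction.
\end{proof}

\end{document}
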